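\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of Mukai duality for adiabatic coassociative fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{Question}{Question}

\newcommand{\cf}{\emph{cf.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\uT}{\underline{\Theta}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\ula}{\underline{\lambda}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\Hom}{Hom}
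\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\maketitle

\begin{abstract}
Yang Li proved that the fibrewise Mukai dual of an adiabatic coassociative K3 fibration is again such a fibration, and that the Nahm transform exchanges twisted adiabatic $G_2$ instantons on the two sides. We give a short proof. The dual structure equations come from Chern-Weil theory. The instanton equations for the universal connection and for the Nahm transform both come from one identity for the variation of $d_A$ on $0$-forms.
\end{abstract}

\section{Introduction}

This paper concerns the \textbf{duality} of coassociative K3 fibrations over a contractible base $B$, in the limit where the fibres collapse. The limiting object, \textbf{Donaldson's adiabatic fibration} \cite{Donaldson}, is a bundle $\pi:M\to B$ of hyperk\"ahler K3 surfaces of volume $1$, with a horizontal distribution $H$ and forms $\uo,\ula,\uT,\um$ subject to
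\begin{equation}\label{adiabatic}
d_f\uo=0,\quad d_H\uo=0,\quad d_f\ula=0,\quad d_H\um=0,\quad d_f\uT=0,\quad d_H\uT=0.
\end{equation}
The definitions are recalled in Chapter \ref{ChAdiabatic}. Gukov, Yau and Zaslow \cite{GYZ} predicted on physical grounds that fibred $G_2$ manifolds have duals whose fibres are moduli spaces. Li \cite{Li} established an adiabatic version of this prediction, based on Mukai's duality of K3 surfaces \cite{Mukai}. For the different duality that applies to torus fibres, see Kawai and Pacini \cite{KP}.

Let $E\to M$ be a Hermitian bundle of rank $r$. The moduli spaces of irreducible Hermitian Yang-Mills (HYM) connections on its restrictions to the fibres form the \textbf{moduli bundle} $\cM\to B$. This carries the $L^2$ hyperk\"ahler structures and a canonical horizontal distribution. The results we reprove are Theorems 1.4, 1.5, 1.7 and 1.8 of \cite{Li}, together with the existence of the universal connection.

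\begin{thm}\label{ThmDual}
(\cf Chapter \ref{ChDual}) The moduli bundle satisfies (\ref{adiabatic}), whatever the dimension of its fibres. Suppose that the Mukai vector of $E$ is isotropic and the fibres of $\cM$ are compact and nonempty. Then they are K3 surfaces of volume $1$, so $M^\vee=\cM$ is a Donaldson's adiabatic fibration. Moreover the tautological HYM connections extend to a twisted generalised adiabatic $G_2$ instanton on the universal bundle $\cE\to M\times_BM^\vee$.
\end{thm}

Fix any such extension, and write $E'\to M^\vee$ for the bundle whose topological type on each fibre is that of $\cE^*|_x$, $x\in M$.

\begin{thm}\label{ThmNahm}
(\cf Section \ref{SecNahm}) Let $(\cF,\alpha)$ be a twisted adiabatic $G_2$ instanton over $M$, irreducible on each fibre, with the same slope as $E$ and a different Mukai vector. Then its Nahm transform $(\hat\cF,\hat\alpha)$ is a twisted adiabatic $G_2$ instanton over $M^\vee$, with the same slope as $E'$.
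\end{thm}

\begin{thm}\label{ThmInverse}
(\cf Sections \ref{SecDouble}, \ref{SecInverse}) If all the connections $\cE^*|_x$ are irreducible, then the Mukai dual of $M^\vee$ is isomorphic to $M$ as an adiabatic fibration. If in addition none of them is a summand of a fibrewise restriction of $\hat\cF$, then the inverse Nahm transform of $(\hat\cF,\hat\alpha)$ is gauge equivalent to $(\cF,\alpha)$, up to a $u(1)$-valued $1$-form on $B$.
\end{thm}

The only proof we know of is the original one. It obtains (\ref{adiabatic}) on $\cM$ by comparing Chern-Simons functionals and by varying the $L^2$ volume form. For the Nahm transform it develops a theory of adiabatic spinors, computes the mixed curvature of the vertical tangent bundle, and follows that curvature through the variation of the Dirac operator \cite[Chapters 3, 6]{Li}. The universal connection needs a further calculation. One may ask

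\begin{Question}
Is there a single identity behind these cancellations?
\end{Question}

Our answer is to vary $d_A:\Omega^0\to\Omega^1$ in place of the Dirac operator. Its horizontal derivatives $\dot d_k$ contain no Riemannian curvature, and they satisfy
\[
I_1\dot d_1+I_2\dot d_2+I_3\dot d_3=0,
\]
because Donaldson's equations make the matrix $(\cL_{e_k}\omega_i)$ symmetric and trace free. The curvatures of the universal connection and of the Nahm transform are given by quaternion invariant bilinear expressions involving $\dot d$, so both instanton equations follow. As for the dual fibration, its $3$-form and $4$-form are read off from fibre integrals of a Chern-Weil form, and $d_H\um=0$ is an algebraic consequence of the other equations.

Li takes three facts about a single K3 surface from the companion paper \cite{LiK3}: the equality of volumes, double duality, and Fourier inversion. We prove these as well (Sections \ref{SecK3}, \ref{SecDouble}, \ref{SecInverse}), so no result of \cite{Li} or \cite{LiK3} is assumed. We do use the standard construction of instanton moduli spaces \cite{DK} and the index theorem for families \cite{LM}.

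Several ideas are borrowed. From \cite{Li} we keep the constructions, the description of the variation of the K3 metric, the identity $\sum I_k\xi_k=0$ for the universal family, and the separate treatment of the determinant. The Chern-Weil formula of Section \ref{SecForms} is a local form of Li's equality of Chern-Simons functionals. On one fibre that formula is classical, as is the universal connection \cite{AS}\cite[Section 5.2]{DK}. The use of the Gauss formula and of quaternionic symmetry for the Nahm transform goes back at least to Braam and van Baal \cite{BvB}; for index bundles over moduli spaces and hyperk\"ahler transforms see \cite{Itoh}\cite{BBH}\cite{BJ}. Section \ref{SecK3} translates an argument of Mukai \cite{Mukai} into index theory, and Section \ref{SecInverse} adapts the double complex used for tori in \cite[Section 3.2]{DK}.

\section{Adiabatic fibrations}\label{ChAdiabatic}

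This Chapter contains the linear algebra. We shall twice use the following consequence of the quaternion relations: for elements $z_{ki}$ of a quaternionic module,
\begin{equation}\label{symtrace}
z_{ki}=z_{ik},\quad \sum_k z_{kk}=0\qquad\Longrightarrow\qquad \sum_{k,i}I_kI_iz_{ki}=0.
\end{equation}

\subsection{The integrability conditions}

Let $B$ be a contractible Riemannian $3$-manifold, with oriented orthonormal frame $e_i$ and coframe $e^i$. A \textbf{quaternionic fibration} is a submersion $N\to B$ with a horizontal distribution $H$, a vertical metric $g$, and an action of $TB$ on vertical vectors in which the $e_i$ act as orthogonal complex structures $I_i$ with $I_1I_2=I_3$. Endomorphisms act on vertical $1$-forms through $g$, and $e_i$ also denotes its horizontal lift. Extend $\omega_i=g(I_i\cdot,\cdot)$ and the fibre volume form $\um$ by zero on $H$, and put
\[
\uo=\sum\omega_ie^i,\qquad \uT=-\sum_{cyc}\omega_ie^je^k,\qquad \ula=-e^1e^2e^3.
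\]
The exterior derivative has components $d_f$, $d_H$, $F_H$ of horizontal-vertical bidegree $(0,1)$, $(1,0)$, $(2,-1)$. We call $N$ \textbf{adiabatic} if (\ref{adiabatic}) holds. Here $d_f\ula=0$ is automatic. Each of $d_f\uo=0$ and $d_f\uT=0$ says that the $\omega_i$ are closed on the fibres, that is, the fibres are hyperk\"ahler \cite[Lemma 6.8]{Hitchin}.

When computing over a point $b\in B$ we always take a frame with $\nabla e_i=0$ at $b$. Let $\eta_{ki}$ be the restriction of $\cL_{e_k}\omega_i$ to the fibre over $b$. The equations $d_H\uo=0$ and $d_H\uT=0$ then read
\begin{equation}\label{eta}
\eta_{ki}=\eta_{ik},\qquad \sum_k\eta_{kk}=0.
\end{equation}

\begin{lem}\label{volume}
In any fibre dimension $4m$, (\ref{eta}) implies $d_H\um=0$ and the pointwise orthogonality $\langle\eta_{ki},\omega_j\rangle=0$.
\end{lem}

\begin{proof}
Write $\cL_{e_k}\um=\nu_k\um$ on the fibre, and $a_{kij}=\langle\eta_{ki},\omega_j\rangle$. For a unit vector $u\in\R^3$, differentiating $(\sum u_i\omega_i)^{2m}=(2m)!\,\um$ gives $\sum a_{kij}u_iu_j=\nu_k$. Thus $a_{kij}+a_{kji}=2\nu_k\delta_{ij}$, and
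\[
3\nu_k=\sum_ia_{kii}=\sum_ia_{iki}=2\nu_k-\sum_ia_{iik}=2\nu_k .
\]
So $\nu_k=0$. Now $a_{kij}$ is symmetric in $k,i$ and skew in $i,j$, hence zero.
\end{proof}

\subsection{Variation of the K3 metric}

From now on $M$ is a Donaldson's adiabatic fibration and $X=M_b$. For $v\in TB$ define a symmetric endomorphism $\kappa_v$ by $\cL_vg=2g(\kappa_v\cdot,\cdot)$, and write $\kappa_k=\kappa_{e_k}$. The vertical cotangent bundle has the standard metric connection of family index theory \cite{Bismut}, called the adiabatic Levi-Civita connection in \cite{Li}. It is the Levi-Civita connection along the fibres, and in horizontal directions it is
\begin{equation}\label{LC}
\nabla_v=\cL_v-\kappa_v .
\end{equation}

\begin{lem}\label{metric}
Along $X$ we have $\nabla I_i=0$ and $\sum_kI_k\kappa_k=0$.
\end{lem}

\begin{proof}
Identify $2$-forms with skew endomorphisms. By Lemma \ref{volume}, $\eta_{ki}$ is anti-self-dual (ASD) and $\kappa_k$ is trace free. Since $S^2_0=\Lambda^+\otimes\Lambda^-$, we can write $\kappa_k=\sum_iI_i\theta_{ki}$, where the $\theta_{ki}$ are ASD and so commute with every $I_j$. Then
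\[
\nabla_{e_k}I_i=\eta_{ki}-(I_i\kappa_k+\kappa_kI_i)=\eta_{ki}+2\theta_{ki}.
\]
The right side is ASD, while a metric connection preserves $\Lambda^+$. So both sides vanish, and (\ref{symtrace}) applies to $\theta_{ki}=-\frac12\eta_{ki}$. The vertical derivatives of $I_i$ vanish because $X$ is hyperk\"ahler.
\end{proof}

\subsection{Instanton forms}

\begin{Def}
Let $N$ be a quaternionic fibration. A vector valued $2$-form $\beta$ on $N$ is an \textbf{instanton form} if for all vertical $w,w'$,
\[
\beta(I_kw,I_kw')=\beta(w,w')\quad(k=1,2,3),\qquad \sum_k\beta(e_k,I_kw)=0 .
\]
A linear map $f$ from a tangent space of $N$ to a quaternionic module is \textbf{regular} if $f(I_kw)=I_kf(w)$ for vertical $w$, and $\sum_kI_kf(e_k)=0$.
\end{Def}

\begin{lem}\label{bilinear}
Let $f,f'$ be regular, and let $Q$ be real bilinear with $Q(I_k\cdot,I_k\cdot)=Q$ for each $k$. If $\beta(v,w)=Q(f(v),f'(w))$ for all $v$ and all vertical $w$, then $\beta$ is an instanton form.
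\end{lem}

\begin{proof}
The first condition is immediate, and $\sum\beta(e_k,I_kw)=-Q(\sum I_kf(e_k),f'(w))=0$.
\end{proof}

A unitary connection over $M$ is a \textbf{twisted adiabatic $G_2$ instanton} of \textbf{slope} $s=\sum s_ie^i\in\Omega^1(B,\sqrt{-1}\R)$ if $F-\sum s_i\omega_i\id$ is an instanton form. On a fibre this is the HYM condition $F^+=\sum s_i\omega_i\id$, which says that the projective connection is ASD and $\Tr F$ is harmonic. The slope is determined by $c_1$; it is $-\pi\sqrt{-1}$ times the differential of Li's slope potential.

A fibre product $M\times_BN$ is again a quaternionic fibration. If $N$ is also a Donaldson's adiabatic fibration, a unitary connection over $M\times_BN$ is a \textbf{twisted generalised adiabatic $G_2$ instanton} of slopes $(s,s')$ if $F-\sum(s_i\omega_i+s_i'\omega_i^N)\id$ is an instanton form. This agrees with \cite[Section 5.4]{Li}, since a closed $2$-form invariant under all $I_k$ is harmonic. In both cases we say `twisted instanton' for short. Pullbacks from the factors, duals and tensor products of twisted instantons are twisted instantons, and slopes add under tensor product.

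\section{Gauge theory along the fibres}

We now derive the identity for the variation of $d_A$. Throughout, $d_A$ is the covariant exterior derivative along $X$, and brackets $\langle\cdot,\cdot\rangle$ denote $L^2$ products over $X$.

\subsection{The Hodge decomposition}

Let $A$ be an ASD connection on a Euclidean or Hermitian bundle $W\to X$. From $g(I_ia,a')\um=a\wedge a'\wedge\omega_i$ and Stokes' theorem,
\begin{equation}\label{Kahler}
d_A^*(I_ia)\,\um=d_Aa\wedge\omega_i,\qquad a\in\Omega^1(X,W).
\end{equation}
In particular $d_A^*I_id_A=0$. With $I_0=1$, the four spaces $I_l\,d_A\Omega^0(X,W)$ are therefore mutually orthogonal. The orthogonal complement of their sum is the finite dimensional quaternionic module
\[
\cH(W)=\{a: d_A^*a=0,\ d_A^+a=0\}.
\]
Let $G$ be the Green operator of $d_A^*d_A$ on $\Omega^0(X,W)$, taken to be zero on parallel sections. The orthogonal projection onto $\cH(W)$ is
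\begin{equation}\label{projection}
P=1-\Av(d_AGd_A^*),\qquad\text{where } \Av(T)=\sum_{l=0}^3I_lTI_l^{-1}.
\end{equation}

\subsection{Adiabatic $G_2$ instantons}

Consider a $U(r)$ or $PU(r)$ connection over $M$ with $F^+=\sum s_i\omega_i\id$ on each fibre, where the $s_i$ are functions on $B$ (zero for $PU(r)$). Put $\xi_k=\iota_{e_k}F|_X\in\Omega^1(X,\ad)$. The connection is a twisted instanton exactly when $\sum I_k\xi_k=0$. The next statement is a form of the instanton-Fueter correspondence \cite{Haydys}\cite[Section 4.3]{Li}.

\begin{prop}\label{Fueter}
We have $\sum I_k\xi_k=0$ if and only if $\sum I_kP\xi_k=0$ and $d_A^*\xi_k=0$ for all $k$.
\end{prop}

\begin{proof}
Differentiating $F\wedge\omega_i=2s_i\um\id$ gives, by the Bianchi identity,
\[
d_A\xi_k\wedge\omega_i+F\wedge\eta_{ki}=2(e_ks_i)\um\id .
\]
As $G$ kills constants, (\ref{Kahler}) and (\ref{projection}) yield
\[
\xi_k=P\xi_k+d_AGd_A^*\xi_k+\sum_iI_i\,d_AG\big(F\wedge\eta_{ki}/\um\big).
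\]
By (\ref{symtrace}) and (\ref{eta}), the last term drops out of $\sum I_k\xi_k$. What remains is $\sum I_kP\xi_k$ and the three terms $I_kd_AGd_A^*\xi_k$, and these four are mutually orthogonal.
\end{proof}

\subsection{The variation of $d_A$}\label{SecVariation}

Let $N$ be a quaternionic fibration, and $W\to M\times_BN$ a bundle with a metric connection of curvature $F$. The fibres of $M\times_BN\to N$ are K3 surfaces $X$. We lift vectors $v\in TN$ using the horizontal distribution of $M$, and set
\[
\xi_v=\iota_vF|_X .
\]
Separating components, $F$ is an instanton form if and only if
\begin{itemize}
\item[(a)] $F|_X$ is ASD;
\item[(b)] the map $v\mapsto\xi_v$ is regular;
\item[(c)] at each point of $X$, the restriction of $F$ to $TN$ is an instanton form.
\end{itemize}

The spaces $\Omega^0(X,W)$ and $\Omega^1(X,W)$ form bundles of infinite rank over $N$. Differentiation along the lift of $v$, using the connections on $W$ and $T^*X$, defines connections $\nabla_v$ on them. They preserve the $L^2$ products because $d_H\um=0$, and over $b$ they commute with the $I_i$ by Lemma \ref{metric}. Let $\kappa_v$ be defined by the image of $v$ in $TB$, so that it vanishes for vertical $v$.

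\begin{prop}\label{key}
The operator $\dot d_v=[\nabla_v,d_A]:\Omega^0(X,W)\to\Omega^1(X,W)$ is
\begin{equation}\label{ddot}
\dot d_vu=\xi_vu-\kappa_vd_Au .
\end{equation}
If (b) holds then $v\mapsto\dot d_v$ is regular, the quaternions acting by composition on the left.
\end{prop}

\begin{proof}
By the definition of curvature, the covariant Lie derivative satisfies $[\cL_v,d_A]u=\xi_vu$. So (\ref{ddot}) follows from (\ref{LC}). The first term is regular in $v$ by (b), and the second by Lemma \ref{metric}.
\end{proof}

\section{The Mukai dual fibration}\label{ChDual}

In this Chapter we prove Theorem \ref{ThmDual}. The projective universal connection is constructed first, since all the structures on the moduli bundle can be read from its curvature.

\subsection{The moduli bundle}

As $X$ is simply connected, $\cM_b$ is the moduli space of irreducible ASD connections on the $PU(r)$ bundle of $E|_X$, and the gauge group acts freely on these. The linearised equation is surjective, because $d_A^+(I_id_Au)$ is a nonzero constant multiple of $(d_A^*d_Au)\,\omega_i$ by (\ref{Kahler}). The usual slice construction \cite[Chapters 4, 5]{DK}, with $b$ as a parameter, therefore makes $\cM\to B$ a submersion. Its vertical tangent spaces are $\cH(\ad)$, of real dimension $2(v(E),v(E))+4$. Here $v(E)=\ch(E)\sqrt{\hat A(X)}$ is the Mukai vector, and $(a,a')=\int(a_2a_2'-a_0a_4'-a_4a_0')$ is the Mukai pairing.

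The same construction gives a universal $PU(r)$ bundle over $M\times_B\cM$, with a connection along the fibres $X$. Extend it arbitrarily to a full connection. Adding a $1$-form $\phi$ which vanishes on $TX$ changes $\xi_v$ by $-d_A(\phi(v))$. Hence there is a unique extension with
\begin{equation}\label{Coulomb}
d_A^*\xi_v=0\qquad\text{for all }v\in T\cM .
\end{equation}
This is the \textbf{projective universal connection}; in this Chapter $F$ is its curvature.

The form $\xi_v$ is the derivative of the fibrewise connection in the direction $v$, in Coulomb gauge. So $\xi$ identifies vertical vectors with $\cH(\ad)$. The canonical structures of \cite[Section 4.2]{Li} are
\[
\xi_{I_kw}=I_k\xi_w,\qquad g^\cM(w,w')=\frac1{4\pi^2}\langle\xi_w,\xi_{w'}\rangle,\qquad H^\cM=\{v:P\xi_v=0\},
\]
where $su(r)$ has the inner product $-\Tr$. Thus $\cM$ is a quaternionic fibration.

\subsection{The canonical forms}\label{SecForms}

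\begin{prop}\label{forms}
The moduli bundle is adiabatic.
\end{prop}

\begin{proof}
Let $c=\frac1{8\pi^2}\Tr(F\wedge F)$, a closed form on $M\times_B\cM$. Since $F|_X\wedge\omega_i=0$, for any $v,w\in T\cM$ we have
\begin{equation}\label{CW}
\Big(\int_Xc\wedge\omega_i\Big)(v,w)=-\frac1{4\pi^2}\int_X\Tr(\xi_v\wedge\xi_w)\wedge\omega_i=\frac1{4\pi^2}\langle I_i\xi_v,\xi_w\rangle .
\end{equation}
This is $\omega_i^\cM(v,w)$ if both vectors are vertical, and zero if one is vertical and the other horizontal. Consequently
\[
\uT^\cM=\int_Xc\wedge\uT,\qquad \uo^\cM\equiv\int_Xc\wedge\uo\pmod{\ula}.
\]
For bidegree reasons, the four equations of (\ref{adiabatic}) involving $\uT$ and $\uo$ say exactly that $d\uT=0$ and $d\uo\equiv0$ modulo $\ula$. Fibre integration commutes with $d$, so they pass from $M$ to $\cM$. Lemma \ref{volume} gives the equation for $\um^\cM$.
\end{proof}

\subsection{The dual fibres}\label{SecK3}

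This Section concerns a single fibre. We follow Mukai's diagonal argument \cite{Mukai}, and deduce the volume from it as in \cite{LiK3}.

Let $Y$ be a compact $4$-dimensional component of $\cM_b$. Being hyperk\"ahler, it is a K3 surface or a torus. So $X\times Y$ has torsion free cohomology, and the universal bundle lifts to a Hermitian bundle $\cE$, which we can take to restrict to $E$ on $X$. Its determinant is an exterior product of line bundles, and we give it a product connection with harmonic curvature. Define maps between $H^*(X,\R)$ and $H^*(Y,\R)$ by
\[
\Phi(a)=\int_X\ch(\cE^*)\sqrt{\hat A(X\times Y)}\,a,\qquad
\Phi^\vee(a')=\int_Y\ch(\cE)\sqrt{\hat A(X\times Y)}\,a' .
\]

\begin{prop}\label{K3}
The component $Y$ is all of $\cM_b$, and is a K3 surface with the same volume as $X$. The maps $\Phi,\Phi^\vee$ are mutually inverse isometries for the Mukai pairings.
\end{prop}

\begin{proof}
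Consider the Dirac operators $D^+$ on $X$ coupled to the ASD bundles $\Hom(\cE|_\tau,\cE|_{\tau'})$, for $(\tau,\tau')\in Y\times Y$. By the Lichnerowicz formula, the kernel is the space of parallel homomorphisms tensored with the space $S\cong\C^2$ of parallel positive spinors. On the diagonal $\Delta$ the kernel is thus $S$, and the cokernel $K$ satisfies $S\otimes K=T_\tau Y\otimes\C$, since $d_A^*\oplus d_A^+$ is, up to constants, $D^-$ coupled to $S^+$. So the index is zero, and $D^+$ is invertible off $\Delta$.

The bundles $S$ and $K$ are spinor bundles for $Y$. The derivative of $D^+$ normal to $\Delta$ in the direction $w\in T_\tau Y$ induces the map $\sigma\mapsto\xi_w\cdot\sigma$ from $S$ to $K$, which is their Clifford multiplication. Hence the index of the family is the spinor Thom class of $\Delta$, with Chern character $\Delta_*(\hat A(Y)^{-1})$ \cite[III.12]{LM}. The index theorem for families \cite[III.15]{LM} gives
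\[
\int_X\ch(\cE^*|_\tau)\ch(\cE|_{\tau'})\hat A(X)=\Delta_*(\hat A(Y)^{-1})\quad\text{in }H^*(Y\times Y),
\]
which says $\Phi\Phi^\vee=\id$. As $\Phi^\vee$ preserves parity, $Y$ has no odd cohomology, and is a K3 surface. By dimension $\Phi$ and $\Phi^\vee$ are inverse. Their formulae show that they are adjoint for the Mukai pairings, so they are isometries. If there were a point $\tau'\in\cM_b\setminus Y$, the family over $Y\times\{\tau'\}$ would be invertible, and we would get $\Phi(v(E))=0$, which is impossible.

Finally write $c_1(\cE)/r=\mathcal B+\mathcal B'$ with $\mathcal B\in H^2(X)$ and $\mathcal B'\in H^2(Y)$. Then $\ch(\cE^*)=e^{-\mathcal B-\mathcal B'}(r-[c]+\cdots)$, the dots having degree at least $6$. By (\ref{CW}), $\Phi(e^{\mathcal B}[\omega_1])$ equals $-[\omega_1^Y]$ plus a class of degree $4$. Taking Mukai squares, $\int_Y(\omega_1^Y)^2=\int_X\omega_1^2$.
\end{proof}

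Under the hypotheses of Theorem \ref{ThmDual}, $M^\vee=\cM$ is therefore a Donaldson's adiabatic fibration; it is locally trivial because it is a submersion with compact connected fibres. These fibres are the Mukai duals $X^\vee$ with their $L^2$ hyperk\"ahler structures, and by (\ref{CW}) their periods are the images of the $[\omega_i]$ under Donaldson's $\mu$-map $a\mapsto\int_X[c]\,a$.

\subsection{The universal connection}

\begin{prop}\label{universal}
The curvature of the projective universal connection is an instanton form.
\end{prop}

\begin{proof}
We check the conditions of Section \ref{SecVariation}. Condition (a) and the vertical part of (b) hold by definition. For the rest of (b), pull back by a local section of $\cM\to B$ which is horizontal at the given point. Then $P\xi_k=0$ and $d_A^*\xi_k=0$ there, so Proposition \ref{Fueter} gives $\sum I_k\xi_k=0$.

For (c), let $v,w$ be coordinate vector fields of a fibred chart on $\cM$, with $w$ vertical. Their lifts commute, so the Bianchi identity and (\ref{LC}) give
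\[
d_A(F(v,w))=\cL_w\xi_v-\cL_v\xi_w=\nabla_w\xi_v-\nabla_v\xi_w-\kappa_v\xi_w .
\]
Let $u\in\Omega^0(X,\ad)$. Differentiating (\ref{Coulomb}) gives $\langle\nabla_v\xi_w,d_Au\rangle=-\langle\xi_w,\dot d_vu\rangle$, and likewise with $v,w$ exchanged. Therefore
\begin{equation}\label{univcurv}
\begin{split}
\langle F(v,w),d_A^*d_Au\rangle&=-\langle\xi_v,[\xi_w,u]\rangle+\langle\xi_w,\dot d_vu\rangle-\langle\xi_w,\kappa_vd_Au\rangle\\
&=2\langle\dot d_vu,\xi_w\rangle,
\end{split}
\end{equation}
by (\ref{ddot}) and the invariance $-\langle\xi_v,[\xi_w,u]\rangle=\langle\xi_w,[\xi_v,u]\rangle$. By Proposition \ref{key} and Lemma \ref{bilinear}, the left side is an instanton form for every $u$. Since $d_A^*d_A$ is surjective, (c) follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmDual}]
Every Hermitian line bundle over a Donaldson's adiabatic fibration carries a twisted instanton. Indeed, choose a connection with harmonic curvature on the fibres, and add a form $\sum\phi_ke^k$ to achieve $d^*\xi_k=0$. Here $P=0$ because $b_1(X)=0$, so Proposition \ref{Fueter} applies.

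Since $M\times_BM^\vee$ retracts to $X\times X^\vee$, the lift $\cE$ exists over all of it, and $\det\cE=L\otimes L'$ for line bundles $L\to M$ and $L'\to M^\vee$. Put twisted instantons on $L$ and $L'$. With the projective universal connection they determine a unitary connection on $\cE$, of curvature $F+\frac1r(F_L+F_{L'})\id$. By Proposition \ref{universal} it is a twisted instanton, and it restricts to the tautological HYM connections.
\end{proof}

\section{The Nahm transform and duality}

We prove Theorem \ref{ThmNahm} by applying Proposition \ref{key} to bundles of harmonic $1$-forms, and then turn to Theorem \ref{ThmInverse}.

\subsection{The Nahm transform preserves instantons}\label{SecNahm}

Let $M,N$ be Donaldson's adiabatic fibrations over $B$. Let $W\to M\times_BN$ be a twisted instanton of slopes $(0,s')$, with no nonzero parallel section along any fibre $X$ of the projection to $N$. The vertical spinor bundles $S^\pm\to M$ carry the spin lift of the connection (\ref{LC}). The coupled operators $D^+$ on $X$ are injective, so the spaces $\ker D^-\subset\Gamma(X,S^-\otimes W)$ form a bundle $\hat W\to N$. Its connection is given by differentiating along lifted vectors and projecting orthogonally. The \textbf{Nahm transform} $(\hat\cF,\hat\alpha)$ of \cite[Section 6.1]{Li} is by definition $\hat W$ for $W=\Hom(\cE,\cF)$.

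\begin{prop}\label{Nahm}
The bundle $\hat W$ is a twisted instanton of slope $s'$.
\end{prop}

\begin{proof}
By Lemma \ref{metric}, $\Lambda^+=\pi^*TB$ as bundles with connection. As $M$ is simply connected, $S^+$ is the pullback of the spinor bundle $S_B$. The identification $T^*X\otimes\C=S^+\otimes S^-$ thus gives
\[
\cH(W)=S_B\otimes\hat W,
\]
and $P\nabla$ corresponds to the tensor product connection. The curvature of $S_B$ is killed by vertical vectors, so it suffices to prove the statement for $\cH(W)$.

Take $v,w\in TN$ with $w$ vertical. The curvature of $\Omega^1(X,W)$ on $(v,w)$ is multiplication by $F(v,w)$: the bundle $T^*X$ is pulled back from $M$, and the lift of $w$ projects to zero there. By the Gauss formula, the curvature of the subbundle $\cH(W)$ is
\[
P\big(F(v,w)+\nabla_vP\,\nabla_wP-\nabla_wP\,\nabla_vP\big)P .
\]
Differentiate (\ref{projection}) and use $PI_ld_A=0$:
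\[
P\,\nabla_vP=-P\Av(\dot d_vGd_A^*),\qquad (\nabla_wP)P=-\Av(d_AG\dot d_w^*)P .
\]
As $d_A^*I_id_A=0$, the cross terms in the product vanish, and the curvature is
\begin{equation}\label{Nahmcurv}
PF(v,w)P+P\Av\big(\dot d_vG\dot d_w^*-\dot d_wG\dot d_v^*\big)P .
\end{equation}
Conditions (a), (b), (c) hold for $F-\sum s_i'\omega^N_i\id$, and the subtracted term does not affect $\xi$. By (c), the first term of (\ref{Nahmcurv}) is $\sum s_i'\omega_i^N\id$ plus an instanton form. By (b) and Proposition \ref{key}, $\dot d$ is regular. Since $\Av(I_kTI_k^{-1})=\Av(T)$, Lemma \ref{bilinear} shows that the second term is an instanton form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmNahm}]
Let $s,s'$ be the slopes of $E,E'$. Then $\cE$ has slopes $(s,-s')$, so $\Hom(\cE,\cF)$ has slopes $(0,s')$. It has no nonzero parallel section along $X$, because $\cE|_\tau$ and $\cF|_X$ are irreducible and not isomorphic. Apply Proposition \ref{Nahm}.
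\end{proof}

\subsection{The double dual}\label{SecDouble}

We prove the first assertion of Theorem \ref{ThmInverse}. Let $\cM'$ be the moduli bundle of $E'\to M^\vee$, which is adiabatic by Proposition \ref{forms}. Its fibres have dimension $4$, since $v(E')$ is the image of the point class under the isometry $\Phi$. By hypothesis $x\mapsto\cE^*|_x$ defines a map $j:M\to\cM'$.

For $v\in TX$, let $\xi'_v$ be the contraction of the projective curvature of $\cE^*$ with $v$, restricted to $X^\vee$. Both $\xi_v'$ and $I_k\xi_v'=\xi'_{I_kv}$ solve the linearised ASD equation, so $\xi'_v$ is in Coulomb gauge by (\ref{Kahler}). Thus $dj(v)=\xi_v'$ is quaternion linear, and $j^*\omega_i^{\cM'}=f\omega_i$ on $X$ for a function $f$. These forms are closed, so $f$ is constant. The calculation (\ref{CW}), made on each side in turn, gives
\[
f\int_X\omega_1^2=\int_{X\times X^\vee}c\wedge\omega_1\wedge\omega_1^\vee=\int_{X^\vee}(\omega_1^\vee)^2,
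\]
so $f=1$. Therefore $j$ is a locally isometric covering of a compact component of $\cM'_b$. By Proposition \ref{K3} this component is all of $\cM_b'$ and is simply connected. So $j$ is a fibrewise hyperk\"ahler isomorphism.

The two horizontal lifts of $e_k$ now differ by a vertical field $z$. The forms $\cL_z\omega_i$ are exact, and they are ASD by Lemma \ref{volume}, so they vanish. Then $z$ is a holomorphic vector field on a K3 surface, and $z=0$. \qed

\subsection{The inverse Nahm transform}\label{SecInverse}

Assume all the hypotheses of Theorem \ref{ThmInverse}. The twisted instanton $\cE\otimes\hat\cF$ has slopes $(s,0)$ and no nonzero parallel section along $X^\vee$. Its transform along $X^\vee$ is the \textbf{inverse Nahm transform} $\cF'\to M$. By Proposition \ref{Nahm}, with the two factors exchanged, $\cF'$ is a twisted instanton of slope $s$.

\begin{lem}\label{fibreinverse}
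On each fibre $X$, the bundles with connection $\cF'$ and $\cF$ are isomorphic.
\end{lem}

\begin{proof}
The index theorem gives $v(\hat\cF)=-\Phi v(\cF)$ and $v(\cF')=\Phi^\vee\Phi v(\cF)=v(\cF)$. So $\hat\cF\neq0$, and $\cF'$ and $\cF$ have the same rank. As $\cF$ is irreducible, it is enough to find a nonzero parallel map $\cF'\to\cF$.

Put $Y=X^\vee$ and use the complex structure $I_1$. The bundle $V=\cE^*\otimes\cF\otimes\hat\cF^*$ has slopes zero, so it is holomorphic on $X\times Y$, with a double complex $\db=\db_X+\db_Y$. On either factor, holomorphic sections of an ASD bundle are parallel. Hence $\db_X$ and $\db_Y$ are injective on sections of $V$ over the respective slices. Since $S^-=\Lambda^{0,1}$, the transforms of $V$ along $X$ and along $Y$ are the bundles of slicewise harmonic $(0,1)$-forms. They are $\End\hat\cF$ and $\Hom(\cF',\cF)$ respectively; for the second we use $\overline{S^-}\cong S^-$, by which the transform commutes with duals.

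The identity of $\hat\cF$ is a nonzero $V$-valued $(0,1)$-form $\psi$ in the $X$ directions, harmonic on each slice. Since the identity is parallel, the $\db_X$-closed form $\db_Y\psi$ has no harmonic part along $X$. So $\db_Y\psi+\db_X\chi=0$ for a $(0,1)$-form $\chi$ in the $Y$ directions. Then $\db_X\db_Y\chi=0$, whence $\db_Y\chi=0$. Write $\chi=\chi_0+\db_Y\phi$ with $\chi_0$ harmonic along $Y$. We get
\[
\db_X\chi_0=-\db_Y(\psi-\db_X\phi).
\]
The right side has no harmonic part along $Y$. So $\chi_0$ is a holomorphic, and hence parallel, section of the ASD bundle $\Hom(\cF',\cF)$. If it vanished, injectivity of $\db_Y$ would give $\psi=\db_X\phi$, which is impossible for a nonzero harmonic form.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmInverse}]
By Lemma \ref{fibreinverse} and irreducibility, the fibrewise parallel maps $\cF'\to\cF$ form a line bundle over the contractible base. A suitably normalised section identifies the two Hermitian bundles, so that the connections differ by $\sum\phi_ke^k$. Both are twisted instantons, so both satisfy $d_A^*\xi_k=0$ by Proposition \ref{Fueter}. Hence $d_A^*d_A\phi_k=0$, and by irreducibility each $\phi_k$ is a $u(1)$-valued function on $B$.
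\end{proof}

\end{document}
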